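\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\epsilon}
\newcommand{\tot}{t_{1,2}}
\newcommand{\maxpoly}{\mathrm{MaxDisjtPoly}}
\newcommand{\disjt}{\mathsf{Disjt}}

\begin{document}

\title[A short proof of the rarity of disjoint polymers]{A short proof of the rarity of disjoint polymers \\ in Brownian last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

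\begin{abstract}
Polymers are the geodesics of Brownian last passage percolation, viewed in KPZ scaled coordinates. Hammond proved that $k$ disjoint polymers of unit duration join two given intervals of length of order $\e$ with probability at most $\e^{(k^2-1)/2+o(1)}$. We give a short proof of this theorem that uses no polymer surgery, no bound on polymer fluctuation and no Brownian Gibbs resampling. The quadrangle inequality reduces the problem to two estimates on Dyson Brownian motion. One follows from time reversal, and the other from Mehler's formula. The resulting bound is $(G_0k^4\log\e^{-1})^{k^2}\e^{(k^2-1)/2}$, with $G_0$ an absolute constant. It is stronger than the original, and it holds for every value of the scaling parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{KPZ universality and disjoint geodesics}
In a last passage percolation (LPP) model, a random planar environment assigns an energy to each directed path, and the paths of greatest energy given their endpoints are called geodesics. For models in the Kardar-Parisi-Zhang class, a geodesic of length $n$ wanders on scale $n^{2/3}$, and its energy fluctuates on scale $n^{1/3}$. Geodesics whose endpoints are much closer than $n^{2/3}$ usually merge. The main theorem of Hammond's article~\cite{Ham} measures, for Brownian LPP, how seldom $k$ of them stay apart. If their starting points, and likewise their ending points, lie in a given interval of length of order $\e n^{2/3}$, then the probability is at most $\e^{(k^2-1)/2+o(1)}$, uniformly in high $n$. This bound underlies the study in~\cite{Patch} of growth from general initial data.

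\subsection{The conclusion and its proof in overview}
The proof in~\cite{Ham} extends the $k$ geodesics by surgery so that they share their endpoints. To control the cost, it constructs bouquets of disjoint paths, proves a theorem on geodesic fluctuation, and imports the modulus of continuity of~\cite{ModCon}. It concludes with an estimate from~\cite{BrownianReg}, proved by Brownian Gibbs resampling, on the chance that the top $k$ curves of a Dyson Brownian motion nearly touch.

We keep Hammond's target, which is to show that disjoint geodesics force such a near touch. We use none of the results just listed. Three short arguments take their place.
\begin{itemize}
\item Two uses of the quadrangle inequality replace the surgery and the control of geodesic geometry.
\item Averaging Dyson's equation with its time reversal cancels the drift, and gives the only modulus of continuity that we need.
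\item Dominating the GUE kernel by Mehler's kernel gives the near touch estimate, with no asymptotic analysis.
\end{itemize}
The outside inputs are the Robinson-Schensted-Knuth (RSK) correspondence and standard facts about the Gaussian unitary ensemble (GUE). They are stated in Section~\ref{s.inputs}.

\subsection{Connections: multi-path energies, Dyson curves and sharpness}
After~\cite{Ham}, the closest work is that of Dauvergne and Zhang~\cite{DZ}. They detect disjoint geodesics by comparing a multi-path energy with a sum of single-path energies, and they prove H\"older continuity of multi-path energies in the scaling limit. The quadrangle inequality for several paths, and the fact that $k$ paths from one point see only the top $k$ curves of the associated line ensemble, are found there. Our Lemmas~\ref{l.quad} and~\ref{l.topk} are versions of these two facts, with proofs included. The use of the quadrangle inequality to compare increments from different starting points is also well established; see for example~\cite{DOV}. Dauvergne~\cite{Wiener} has strengthened the resampling estimates for the limiting Airy line ensemble, and has used them in~\cite{Networks} to bound the dimension of geodesic stars.

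Moduli of continuity for Dyson Brownian motion have been proved by Dauvergne and Vir\'ag~\cite{DV} and, through optimal transport, by Wu~\cite{Wu}. The device that we use is the forward-backward martingale decomposition of Lyons and Zheng~\cite{LZ}. Bounding a spectral projection by a heat kernel is a standard step in spectral theory, and Ledoux~\cite{Ledoux} used the Ornstein-Uhlenbeck semigroup in a related way to bound the upper tail of the top GUE eigenvalue.

Hammond conjectured that the exponent $(k^2-1)/2$ is sharp. Dauvergne and Syed~\cite[Theorem 1.5]{DS} have recently proved the matching lower bound, referring to~\cite{Ham} for the upper bound. Only the upper bound concerns us here.

\subsection{Brownian last passage percolation}

\subsubsection{Staircases and geodesics}
Let $B(j,\cdot)$, $j\in\Z$, be independent two-sided standard Brownian motions. Given integers $i\le j$, set $N=j-i+1$, and number the lines between heights $i$ and $j$ from the top, writing $f_m=B(j+1-m,\cdot)$ for $1\le m\le N$. A \emph{staircase} from $(x,i)$ to $(y,j)$ is specified by a list
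\[
y=z_0\ge z_1\ge\cdots\ge z_N=x .
\]
It is the up-right path that occupies the interval $[z_m,z_{m-1}]$ on the $m$\textsuperscript{th} line from the top and moves vertically between lines. Its \emph{energy} is
\begin{equation}\label{e.energy}
\sum_{m=1}^N\big(f_m(z_{m-1})-f_m(z_m)\big).
\end{equation}
A \emph{geodesic} is a staircase whose energy is maximal given its endpoints. Two staircases are \emph{horizontally separate} if they share no horizontal segment of positive length. Disjoint staircases have this property.

\subsubsection{Scaled coordinates and polymers}
We use the terminology of~\cite{Ham}. For $n\in\N$, an \emph{$n$-polymer} is the image of a geodesic under the map
\[
R_n(v_1,v_2)=\big(2^{-1}n^{-2/3}(v_1-v_2),\,v_2/n\big).
\]
The triple $(n,t_1,t_2)$ is \emph{compatible} if $t_1<t_2$ are multiples of $n^{-1}$, and we then write $\tot=t_2-t_1$. For intervals $I$ and $J$, let $\maxpoly_{n;(I,t_1)}^{(J,t_2)}$ be the largest number of $n$-polymers from $I\times\{t_1\}$ to $J\times\{t_2\}$ whose staircases are pairwise horizontally separate. An upper bound on this number is also an upper bound on the number of disjoint polymers.

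\subsection{Main results}
In the following statements, $(n,t_1,t_2)$ is a compatible triple, $x,y\in\R$, and
\[
\nu=n\tot,\qquad w=\tot^{-2/3}(y-x).
\]

\begin{theorem}\label{t.main}
There is an absolute constant $G_0\ge1$ with the following property. Let $k\ge2$ be an integer, let $\e\in(0,1/32]$, and suppose that $w\ge-\nu^{1/3}/8$. Set $I=[x-\tot^{2/3}\e,\,x+\tot^{2/3}\e]$ and $J=[y-\tot^{2/3}\e,\,y+\tot^{2/3}\e]$. Then
\[
\PP\Big(\maxpoly_{n;(I,t_1)}^{(J,t_2)}\ge k\Big)\le \e^{(k^2-1)/2}\,\big(G_0k^4\log\e^{-1}\big)^{k^2}.
\]
\end{theorem}

This contains Hammond's theorem, including its dependence on $k$.

\begin{corollary}[{\cite[Theorem 1.1]{Ham}}]\label{c.ham}
There is a constant $G$ such that, if $k\ge2$,
\[
\e\le G^{-4k^2},\qquad \nu\ge G^{k^2}\big(1+|w|^{36}\big)\e^{-G}\qquad\text{and}\qquad |w|\le\e^{-1/2}(\log\e^{-1})^{-2/3}G^{-k},
\]
then the probability in Theorem~\ref{t.main} is at most $\e^{(k^2-1)/2}\,G^{k^3}\exp\big\{G^k(\log\e^{-1})^{5/6}\big\}$.
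\end{corollary}

\begin{proof}
Take $G=16G_0$. The first two hypotheses give $\e\le1/32$ and $\nu\ge512|w|^3$, so Theorem~\ref{t.main} applies. Since $k^4\le16^k$, we have $(G_0k^4)^{k^2}\le G^{k^3}$. Since $\log u\le u^{5/6}$ for $u\ge1$, and $k^2\le G^k$, we have $(\log\e^{-1})^{k^2}\le\exp\{G^k(\log\e^{-1})^{5/6}\}$.
\end{proof}

The better dependence on $k$ also improves the tail $q^{-g(\log\log q)^2}$ obtained in~\cite[Theorem 1.2]{Ham} for the number $q$ of disjoint polymers in a unit-order region. For exponential LPP, a stretched exponential bound of the following kind is due to Basu, Hoffman and Sly~\cite{BHS}.

\begin{corollary}\label{c.many}
There is an absolute constant $q_0$ such that, if $h\ge1$, $q\ge q_0\vee h^{40}$ and $|w|+h\le\nu^{1/3}/8$, then, with $I=[x,x+h\tot^{2/3}]$ and $J=[y,y+h\tot^{2/3}]$,
\[
\PP\Big(\maxpoly_{n;(I,t_1)}^{(J,t_2)}\ge q\Big)\le\exp\{-q^{1/10}\}.
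\]
\end{corollary}

\section{A road map for the proof}

By Brownian scaling, we may suppose that the $k$ geodesics cross $N$ lines, starting at points $x_i\in[-\ell,0]$ and ending at points $y_i\in[1,1+\ell]$, where $\ell$ is of order $\e N^{-1/3}$. Let $\lambda_1+\cdots+\lambda_j$ be the greatest total energy of $j$ horizontally separate staircases from $0$ to $1$. The numbers $\lambda_1>\cdots>\lambda_N$ are distributed as the GUE eigenvalues, so the top few are typically $N^{-1/6}$ apart.

We estimate the total energy of the $k$ geodesics in two ways, ignoring for now a common linear term. Each is a geodesic with endpoints near $0$ and $1$, so the total is at least about $k\lambda_1$. They are separate, so the total is at most about $\lambda_1+\cdots+\lambda_k$. Both errors are of order $\ell^{1/2}\approx\e^{1/2}N^{-1/6}$. Hence the top $k$ eigenvalues lie within a fraction $\eta\approx\e^{1/2}$ of their usual spacing. This has probability of order $\eta^{k^2-1}$: the $k-1$ gaps contribute $\eta^{k-1}$, and repulsion contributes $\eta^{k(k-1)}$.

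Three tasks arise.
\begin{enumerate}
\item \emph{Moving the endpoints.} We must bound the two errors by increments of Dyson Brownian motions. The quadrangle inequality lets us move one end at a time, and a process with one end fixed is described by RSK. This is Proposition~\ref{p.det}.
\item \emph{Bounding the increments.} This is Proposition~\ref{p.steady}.
\item \emph{Bounding the chance of a near touch.} This is Proposition~\ref{p.gap}.
\end{enumerate}

\section{Tools: ordered systems of staircases}

In this section, $f=(f_1,\dots,f_N)$ is any list of continuous functions. All staircases cross all $N$ lines, so we name their endpoints by the horizontal coordinate alone. With $f_0=f_{N+1}=0$, the energy~\eqref{e.energy} equals
\begin{equation}\label{e.sep}
\sum_{m=0}^N(f_{m+1}-f_m)(z_m),
\end{equation}
in which each term depends on a single entry of the list.

An \emph{ordered system} is a $k$-tuple of staircases $z^1,\dots,z^k$ in which each leaves every line no later than the next one arrives there:
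\begin{equation}\label{e.order}
z^i_{m-1}\le z^{i+1}_m\qquad\text{for }1\le i<k\text{ and }1\le m\le N.
\end{equation}
For non-decreasing $\bar x,\bar y\in\R^k$, let $M(\bar x,\bar y)=M_f(\bar x,\bar y)$ be the greatest total energy of an ordered system in which $z^i$ runs from $x_i$ to $y_i$. We will always have $k\le N$ and $x_k\le y_1$. Such systems then exist, since $z^i$ may follow line $i$ from $x_i$ to $y_i$, and the maximum is attained by compactness. We write $t^k$ for $(t,\dots,t)\in\R^k$. When $k=1$, $M(x,y)$ is the energy of a geodesic.

\begin{lemma}\label{l.sort}
Suppose that there are $k$ pairwise horizontally separate geodesics. Let $\bar x$ and $\bar y$ be the non-decreasing lists of their starting and ending points. Then their total energy is at most $M(\bar x,\bar y)$.
\end{lemma}

\begin{proof}
For each $m$, rearrange $z^1_m,\dots,z^k_m$ in non-decreasing order. This yields $k$ staircases from $\bar x$ to $\bar y$, with the same total energy by~\eqref{e.sep}. If $t$ is not an entry of any list, the number of staircases that occupy $t$ on line $m$ is
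\[
\#\{i:z^i_m<t\}-\#\{i:z^i_{m-1}<t\}.
\]
This number is at most one, and rearrangement does not alter it. If~\eqref{e.order} failed after rearrangement, it would be at least $(i+1)-(i-1)=2$ for $t\in(z^{i+1}_m,z^i_{m-1})$. So the rearranged system is ordered.
\end{proof}

\begin{lemma}[Quadrangle inequality]\label{l.quad}
With $\wedge$ and $\vee$ denoting the coordinatewise minimum and maximum,
\[
M(\bar x,\bar y)+M(\bar x',\bar y')\le M(\bar x\wedge\bar x',\bar y\wedge\bar y')+M(\bar x\vee\bar x',\bar y\vee\bar y').
\]
\end{lemma}

\begin{proof}
Take maximizing systems for the two terms on the left. Their entrywise minimum and maximum are ordered systems, because every constraint says that one entry is at most another. By~\eqref{e.sep}, the new pair has the same total energy as the old.
\end{proof}

\section{The line ensemble, and the key inputs}\label{s.inputs}

\subsection{The RSK correspondence}
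The \emph{ensemble} of $f$ is the list $W=(W_1,\dots,W_N)$ of functions on $[0,\infty)$ defined by
\[
W_1(t)+\cdots+W_j(t)=M_f(0^j,t^j),\qquad 1\le j\le N.
\]
Let $H$ be Brownian motion on $N\times N$ Hermitian matrices, with $H(0)=0$ and $\EE|H_{ab}(t)|^2=t$ for all $a,b$. Its eigenvalues, listed in decreasing order, form \emph{Dyson Brownian motion}. We use two facts.

\begin{itemize}
\item[(R1)] If $f_1,\dots,f_N$ are independent standard Brownian motions, then $W$ is a Dyson Brownian motion. In particular, $W(0)=0$ and $W_1\ge\cdots\ge W_N$. This is the theorem of O'Connell and Yor~\cite[Theorem 7]{OY}; see~\cite{DOV} for this formulation.
\item[(R2)] For continuous $f$ with $f(0)=0$, $k\le N$, and non-decreasing $\bar y\in(0,\infty)^k$, we have $M_f(0^k,\bar y)=M_W(0^k,\bar y)$. This deterministic identity is a special case of the RSK isometry~\cite[Proposition 4.1]{DOV}, which has antecedents in~\cite{NY,BBO}. The disjoint paths of~\cite{DOV} are our ordered systems.
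\end{itemize}

\subsection{The Gaussian unitary ensemble}
Let $W$ be a Dyson Brownian motion, and set $\lambda_i=W_i(1)$.

\begin{itemize}
\item[(G1)] \emph{Dyson's equation}~\cite[Section 4.3]{AGZ}. The curves do not meet at positive times, and $dW_i=d\xi_i+\sum_{j\ne i}(W_i-W_j)^{-1}dt$, where the $\xi_i$ are standard Brownian motions.
\item[(G2)] \emph{Correlation functions}~\cite[Section 3.2]{AGZ}. The $k$-point correlation function of $\{\lambda_i\}$ is $\det\big(K(u_i,u_j)\big)_{i,j\le k}$, where $K(u,v)=\sum_{m=0}^{N-1}\varphi_m(u)\varphi_m(v)$. Here $\varphi_m(u)=(\sqrt{2\pi}\,m!)^{-1/2}\mathrm{He}_m(u)e^{-u^2/4}$ are the Hermite functions.
\item[(G3)] \emph{Mehler's formula}~\cite[(18.18.28)]{DLMF}. For $\tau>0$,
\[
\sum_{m\ge0}e^{-\tau(m+1/2)}\varphi_m(u)\varphi_m(v)=\frac{1}{\sqrt{4\pi\sinh\tau}}\exp\Big\{-\tanh(\tau/2)\,\frac{u^2+v^2}{4}-\frac{(u-v)^2}{4\sinh\tau}\Big\}.
\]
\item[(G4)] \emph{Tails of the top eigenvalue.} There are absolute constants $C\ge1$ and $c\in(0,1/2]$ such that, for all $N\ge1$ and $r\ge1$,
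\[
\PP\big(|\lambda_1-2\sqrt N|>rN^{-1/6}\big)\le Ce^{-cr^{3/2}}.
\]
For $r\le2N^{2/3}$, this follows from~\cite[Theorem 1]{LR}. For larger $r$, it then follows from Gaussian concentration, because $\lambda_1$ is a $1$-Lipschitz function of $H(1)$ and $(rN^{-1/6})^2\ge r^{3/2}$.
\end{itemize}

\section{Rarity of disjoint polymers: the proofs}

We prove the following unscaled form of Theorem~\ref{t.main}. From now on, $f_1,\dots,f_N$ are independent two-sided standard Brownian motions.

\begin{theorem}\label{t.unscaled}
Let $N\ge1$, $k\ge2$, $\delta\in(0,1/2]$ and $\ell=\delta N^{-1/3}$. Let $\disjt$ be the event that there are $k$ pairwise horizontally separate geodesics that start in $[-\ell,0]$ and end in $[1,1+\ell]$. Then, for an absolute constant $G_1\ge1$,
\[
\PP(\disjt)\le\delta^{(k^2-1)/2}\big(G_1k^4\log\delta^{-1}\big)^{k^2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}]
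The polymers in question come from geodesics that cross $N=\nu+1\le2\nu$ lines. The preimages of $I\times\{t_1\}$ and $J\times\{t_2\}$ under $R_n$ are horizontal intervals of length $4\nu^{2/3}\e$. The second begins to the right of the end of the first, by the amount
\[
T=\nu+2\nu^{2/3}w-4\nu^{2/3}\e\ge\nu/2 .
\]
Translate, and shrink horizontal distances by the factor $T$. By Brownian scaling, the law of the geodesics is preserved. The gap between the intervals becomes $[0,1]$, and their length becomes at most $8\e\nu^{-1/3}\le16\e N^{-1/3}$. Theorem~\ref{t.unscaled} with $\delta=16\e$ gives the result, with $G_0=4G_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.unscaled}}
Each geodesic in the event $\disjt$ occupies almost every point of $(0,1)$ on some line, so the event is empty if $k>N$. Suppose then that $k\le N$. Let $r\ge1$ be a parameter, and set
\[
\omega=6r\ell^{1/2}=6r\delta^{1/2}N^{-1/6}.
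\]

\begin{definition}
An ensemble $W$ is \emph{steady} if, whenever $1\le s\le t\le1+2\ell$,
\begin{align}
W_i(t)-W_i(s)&\le\sqrt N(t-s)+\omega\qquad\text{for }1\le i\le k,\label{e.up}\\
W_1(t)-W_1(s)&\ge\sqrt N(t-s)-\omega.\label{e.down}
\end{align}
\end{definition}

We consider three ensembles. The first, $W$, is that of $f$, and we set $\lambda_i=W_i(1)$. The second, $W'$, is that of the shifted environment $f_m(t-\ell)-f_m(-\ell)$. The third, $W''$, is that of the rotated environment $f_{N+1-m}(1)-f_{N+1-m}(1-t)$. Thus they are rooted at $0$, at $-\ell$ and, looking backwards, at $1$. By (R1), each is a Dyson Brownian motion. Their joint law plays no role.

The three tasks of the road map are carried out by the next three results.

\begin{proposition}\label{p.det}
If $\disjt$ occurs and $W$, $W'$ and $W''$ are steady, then $\lambda_1-\lambda_k\le k(k+3)\,\omega$.
\end{proposition}

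\begin{proposition}\label{p.steady}
A Dyson Brownian motion fails to be steady with probability at most $(C+4k)e^{-cr^{3/2}}$.
\end{proposition}

\begin{proposition}\label{p.gap}
For $N\ge k\ge2$, $\sigma\ge1$ and $\eta>0$,
\[
\PP\Big(\lambda_k\ge2\sqrt N-\sigma N^{-1/6},\ \lambda_1-\lambda_k\le\eta N^{-1/6}\Big)\le\sigma^{k^2/2+1}\,\eta^{k^2-1}.
\]
\end{proposition}

We first complete the proof of the theorem. Set $\eta=15k^2r\delta^{1/2}$, so that $k(k+3)\omega\le\eta N^{-1/6}$. We claim that
\begin{equation}\label{e.total}
\PP(\disjt)\le(2r)^{k^2/2+1}\eta^{k^2-1}+(4C+12k)\,e^{-cr^{3/2}}.
\end{equation}
This is trivial if $\eta>1$, so let $\eta\le1$. By Proposition~\ref{p.steady} and (G4), the second term bounds the probability that one of the three ensembles is not steady or that $\lambda_1<2\sqrt N-rN^{-1/6}$. Outside this event, $\disjt$ implies that $\lambda_1-\lambda_k\le\eta N^{-1/6}$ by Proposition~\ref{p.det}, and hence that $\lambda_k\ge2\sqrt N-2rN^{-1/6}$. Proposition~\ref{p.gap} with $\sigma=2r$ now gives~\eqref{e.total}.

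Choose $r$ so that $cr^{3/2}=k^2\log\delta^{-1}$, and note that $r\ge1$. The first term in~\eqref{e.total} is at most
\[
(30k^2)^{k^2}\,r^{3k^2/2}\,\delta^{(k^2-1)/2}=\big(30c^{-1}k^4\log\delta^{-1}\big)^{k^2}\delta^{(k^2-1)/2},
\]
and the second equals $(4C+12k)\delta^{k^2}$. The theorem follows. \qed

\subsection{Moving the endpoints: proof of Proposition~\ref{p.det}}
We begin with the case in which all the staircases start at the root of the ensemble.

\begin{lemma}\label{l.topk}
If $W$ is steady and $\bar y\in[1,1+\ell]^k$ is non-decreasing, then
\[
M(0^k,\bar y)\le\sum_{i=1}^k\Big(W_i(1)+\sqrt N(y_i-1)+i\omega\Big).
\]
\end{lemma}

\begin{proof}
By (R2), it is enough to bound the energy, in the environment $W$, of an ordered system from $0^k$ to $\bar y$. Let $z=z^i$ be its $i$\textsuperscript{th} staircase. By~\eqref{e.sep} and $W_N(0)=0$, the energy of $z$ is
\[
W_1(z_0)-\sum_{m=1}^{N-1}(W_m-W_{m+1})(z_m).
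\]
The summands are non-negative. Discarding those with $m\ge i$ and regrouping, we obtain the upper bound
\[
W_i(1)+\big(W_i(z_{i-1})-W_i(1)\big)+\sum_{m=1}^{i-1}\big(W_m(z_{m-1})-W_m(z_m)\big).
\]
By~\eqref{e.order}, $z^i_{i-1}\ge z^{i-1}_{i-2}\ge\cdots\ge z^1_0=y_1\ge1$. So the $i$ increments in the last display are taken over intervals that partition $[1,y_i]$. Apply~\eqref{e.up} to each of them, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.det}]
The rotation $t\mapsto1-t$, with the order of the lines and of the staircases reversed, maps ordered systems to ordered systems and preserves energy. It follows that $W''_i(1)=\lambda_i$ and $W''_1(1-x)=M(x,1)$ for $x\le1$. It also follows, from Lemma~\ref{l.topk} applied to $W''$, that for non-decreasing $\bar x\in[-\ell,0]^k$,
\begin{equation}\label{e.back}
M(\bar x,1^k)\le\sum_{i=1}^k\big(\lambda_i-\sqrt N x_i+i\omega\big).
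\end{equation}

Let $\bar x$ and $\bar y$ be the sorted starting and ending points of the $k$ geodesics, and let $S$ be their total energy. Write $D=\sqrt N\sum_i(y_i-1-x_i)$.

\emph{An upper bound on $S$.} Use Lemma~\ref{l.sort}, then Lemma~\ref{l.quad} for the pairs $(\bar x,\bar y)$ and $(0^k,1^k)$, and then Lemma~\ref{l.topk} and~\eqref{e.back}:
\[
S\le M(\bar x,\bar y)\le M(\bar x,1^k)+M(0^k,\bar y)-M(0^k,1^k)\le\sum_{i=1}^k\lambda_i+D+k(k+1)\omega .
\]

\emph{A lower bound on $S$.} Let $x\in[-\ell,0]$ and $y\in[1,1+\ell]$. Use Lemma~\ref{l.quad} for the pairs $(x,1)$ and $(-\ell,y)$, and then~\eqref{e.down} for $W''$ and $W'$:
\begin{align*}
M(x,y)&\ge M(x,1)+M(-\ell,y)-M(-\ell,1)\\
&=W''_1(1-x)+W'_1(y+\ell)-W'_1(1+\ell)\ \ge\ \lambda_1+\sqrt N(y-1-x)-2\omega .
\end{align*}
Summing over the $k$ geodesics gives $S\ge k\lambda_1+D-2k\omega$.

Together, the two bounds give $\lambda_1-\lambda_k\le\sum_{i=1}^k(\lambda_1-\lambda_i)\le k(k+3)\omega$.
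\end{proof}

\subsection{Time reversal: proof of Proposition~\ref{p.steady}}
Set $X(u)=e^{-u/2}W(e^u)$ and $a=\log(1+2\ell)\le2\ell$. By (G1) and a change of time, the process
\[
\beta_i(u)=X_i(u)-X_i(0)-\int_0^ub_i(X(v))\,dv,\qquad\text{where}\quad b_i(X)=\sum_{j\ne i}\frac1{X_i-X_j}-\frac{X_i}2,
\]
is a standard Brownian motion. In law, $X$ is the eigenvalue process of $e^{-u/2}H(e^u)$. This is a centred Gaussian process whose covariance depends on the times $u,u'$ only through the factor $e^{-|u-u'|/2}$. Hence $X(a-\cdot)$ has the same law as $X$, and the process $\hat\beta_i$, defined from $X(a-\cdot)$ by the same formula, is also a standard Brownian motion. So too, for $u\in[0,a]$, is
\[
\beta'_i(u):=\hat\beta_i(a-u)-\hat\beta_i(a)=X_i(u)-X_i(0)+\int_0^ub_i(X(v))\,dv .
\]
When we add $\beta_i$ and $\beta_i'$, the drift cancels:
\[
X_i(u)-X_i(0)=\tfrac12\big(\beta_i(u)+\beta'_i(u)\big),\qquad u\in[0,a].
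\]

By the reflection principle, all $2k$ Brownian motions $\beta_i,\beta_i'$, $i\le k$, are bounded in absolute value by $ra^{1/2}$ on $[0,a]$, except with probability at most $4ke^{-r^2/2}\le4ke^{-cr^{3/2}}$. By (G4), $|\lambda_1-2\sqrt N|\le rN^{-1/6}$, except with probability at most $Ce^{-cr^{3/2}}$. We check that $W$ is steady when all these bounds hold.

Let $1\le s\le t\le1+2\ell$ and $i\le k$. Since $t\le2$ and $X_i(0)=\lambda_i$, we have $|W_i(t)-\sqrt t\,\lambda_i|\le r(ta)^{1/2}\le2r\ell^{1/2}$, and similarly at time $s$. Thus
\begin{equation}\label{e.incr}
\big|W_i(t)-W_i(s)-(\sqrt t-\sqrt s)\lambda_i\big|\le4r\ell^{1/2}.
\end{equation}
Since $\sqrt s$ and $\sqrt t$ lie in $[1,1+\ell]$, and $2\ell^{3/2}\sqrt N=2\delta^{3/2}\le1$,
\begin{align*}
\big|(\sqrt t-\sqrt s)\lambda_1-\sqrt N(t-s)\big|&=(\sqrt t-\sqrt s)\,\big|\lambda_1-\sqrt N(\sqrt t+\sqrt s)\big|\\
&\le\ell\,\big(r+2\ell\sqrt N\big)\le2r\ell^{1/2}.
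\end{align*}
With~\eqref{e.incr}, this gives~\eqref{e.down}. It also gives~\eqref{e.up}, because $\lambda_i\le\lambda_1$. \qed

\subsection{Mehler's kernel: proof of Proposition~\ref{p.gap}}
Eigenvalue repulsion enters through an elementary bound on a Gaussian determinant.

\begin{lemma}\label{l.gram}
For distinct $v_1,\dots,v_k\in\R$, we have $\det\big(e^{-(v_i-v_j)^2/2}\big)_{i,j\le k}\le\prod_{i<j}(v_i-v_j)^2$.
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian variable, and set $\psi(v)=e^{\sqrt{-1}\,vZ}$. The matrix is the Gram matrix of $\psi(v_1),\dots,\psi(v_k)$ in $L^2(\PP)$. Replace each $\psi(v_j)$ by the divided difference $\psi[v_1,\dots,v_j]$. This change of basis is triangular, with diagonal entries $\prod_{i<j}(v_j-v_i)^{-1}$, so it divides the Gram determinant by $\prod_{i<j}(v_i-v_j)^2$. A divided difference of order $j$ is an average of values of $\psi^{(j)}/j!$, so its modulus is at most $|Z|^j/j!$. By Hadamard's inequality, the new Gram determinant is at most $\prod_{j=0}^{k-1}\EE Z^{2j}/(j!)^2$. This is at most one, since $\EE Z^{2j}=\prod_{i=1}^j(2i-1)$ and $2i-1\le i^2$.
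\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.gap}]
Write $u_0=2\sqrt N-\sigma N^{-1/6}$, $\gamma=\eta N^{-1/6}$ and $\tau=\sigma^{-1}N^{-1/3}\le1$. Define
\[
L(u,v)=\sum_{m\ge0}e^{\tau(N-m-1/2)}\varphi_m(u)\varphi_m(v).
\]
The coefficients are positive, and they exceed one for $m<N$. So $K$ and $L-K$ are positive semi-definite kernels, and therefore $\det K(u_i,u_j)\le\det L(u_i,u_j)$. By (G3),
\[
L(u,v)=L(u,u)^{1/2}L(v,v)^{1/2}\exp\Big\{-\frac{(u-v)^2}{4\sinh\tau}\Big\}.
\]
If $u_1,\dots,u_k$ are distinct points in an interval of length $\gamma$, then Lemma~\ref{l.gram}, with $v_i=u_i(2\sinh\tau)^{-1/2}$, gives
\begin{equation}\label{e.det}
\det K(u_i,u_j)\le(\gamma^2/\tau)^{k(k-1)/2}\prod_{i=1}^kL(u_i,u_i).
\end{equation}

To bound the diagonal, set $\theta=2\tanh(\tau/2)$, so that $\tau/2\le\tau-\tau^3/12\le\theta\le\tau$. By (G3), $L(u,u)\le(4\pi\tau)^{-1/2}\exp\{\tau N-\theta u^2/4\}$. The tangent line bound $u^2/4\ge N+\sqrt N(u-2\sqrt N)$ shows that, for $u\ge u_0$,
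\[
\tau N-\theta u^2/4\le N(\tau-\theta)+\theta\sigma N^{1/3}-\theta\sqrt N(u-u_0)\le\tfrac1{12}+1-\tfrac12\tau\sqrt N(u-u_0).
\]
Since $e^{13/12}<\sqrt{4\pi}$, we conclude that
\begin{equation}\label{e.diag}
L(u,u)\le\tau^{-1/2}\exp\big\{-\tfrac12\tau\sqrt N(u-u_0)\big\}\qquad\text{for }u\ge u_0 .
\end{equation}

By (G2), the probability in the proposition is at most the integral of $\det K(u_i,u_j)$ over the region $u_0\le u_k<\cdots<u_1\le u_k+\gamma$. Given $u_k$, the other variables range over a set of volume at most $\gamma^{k-1}$. By~\eqref{e.det}, \eqref{e.diag} and $k\ge2$, the integral is at most
\[
\gamma^{k-1}(\gamma^2/\tau)^{k(k-1)/2}\,\tau^{-k/2}\int_{u_0}^\infty e^{-\tau\sqrt N(u-u_0)}\,du=\gamma^{k^2-1}\tau^{-k^2/2-1}N^{-1/2}.
\]
The powers of $N$ cancel, leaving $\eta^{k^2-1}\sigma^{k^2/2+1}$.
\end{proof}

This completes the proof of Theorem~\ref{t.unscaled}, and so of Theorem~\ref{t.main}.

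\subsection{Proof of Corollary~\ref{c.many}}
Let $k=\lceil q^{1/20}\rceil$ and $p=\lfloor(q/k)^{1/2}\rfloor$, and cut each of $I$ and $J$ into $p$ equal pieces. Among any $q$ polymers from $I$ to $J$, at least $k$ join the same pair of pieces. Theorem~\ref{t.main} applies to each pair with $\e=h/(2p)$, which lies in $[q^{-1},q^{-9/20}]$ when $q_0$ is large. By a union bound, the probability is at most
\[
p^2\e^{-1/2}\big(G_0k^4\e^{1/2}\log\e^{-1}\big)^{k^2}\le q^2\big(16G_0\,q^{-1/40}\log q\big)^{k^2}.
\]
This is at most $\exp\{-q^{1/10}\}$ when $q_0$ is large. \qed

\begin{thebibliography}{99}

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{BHS} R. Basu, C. Hoffman and A. Sly. Nonexistence of bigeodesics in integrable models of last passage percolation. arXiv:1811.04908.

\bibitem{BBO} P. Biane, P. Bougerol and N. O'Connell. Littelmann paths and Brownian paths. \emph{Duke Math. J.} 130 (2005).

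\bibitem{Wiener} D. Dauvergne. Wiener densities for the Airy line ensemble. arXiv:2302.00097.

\bibitem{Networks} D. Dauvergne. The 27 geodesic networks in the directed landscape. arXiv:2302.07802.

\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022). arXiv:1812.00309.

\bibitem{DS} D. Dauvergne and F. Syed. Down-the-middle isometries for the Airy and KPZ sheets. arXiv:2609.26902.

\bibitem{DV} D. Dauvergne and B. Vir\'ag. Bulk properties of the Airy line ensemble. \emph{Ann. Probab.} 49 (2021). arXiv:1812.00311.

\bibitem{DZ} D. Dauvergne and L. Zhang. Disjoint optimizers and the directed landscape. arXiv:2102.00954.

\bibitem{BrownianReg} A. Hammond. Brownian regularity for the Airy line ensemble, and multi-polymer watermelons in Brownian last passage percolation. \emph{Mem. Amer. Math. Soc.} 277 (2022). arXiv:1609.02971.

\bibitem{Ham} A. Hammond. Exponents governing the rarity of disjoint polymers in Brownian last passage percolation. \emph{Proc. Lond. Math. Soc.} 120 (2020). arXiv:1709.04110.

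\bibitem{ModCon} A. Hammond. Modulus of continuity of polymer weight profiles in Brownian last passage percolation. \emph{Ann. Probab.} 47 (2019). arXiv:1709.04115.

\bibitem{Patch} A. Hammond. A patchwork quilt sewn from Brownian fabric: regularity of polymer weight profiles in Brownian last passage percolation. \emph{Forum Math. Pi} 7 (2019). arXiv:1709.04113.

\bibitem{Ledoux} M. Ledoux. A remark on hypercontractivity and tail inequalities for the largest eigenvalues of random matrices. \emph{S\'eminaire de Probabilit\'es XXXVII}, Springer, 2003.

\bibitem{LR} M. Ledoux and B. Rider. Small deviations for beta ensembles. \emph{Electron. J. Probab.} 15 (2010). arXiv:0912.5040.

\bibitem{LZ} T. J. Lyons and W. A. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988).

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}. \url{https://dlmf.nist.gov}.

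\bibitem{NY} M. Noumi and Y. Yamada. Tropical Robinson-Schensted-Knuth correspondence and birational Weyl group actions. \emph{Adv. Stud. Pure Math.} 40 (2004).

\bibitem{OY} N. O'Connell and M. Yor. A representation for non-colliding random walks. \emph{Electron. Commun. Probab.} 7 (2002).

\bibitem{Wu} X. Wu. Applications of optimal transport to Dyson Brownian motions and beyond. arXiv:2412.17389.

\end{thebibliography}

\end{document}
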